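# A reflection formula for Bessel moments and a short proof of their quadratic relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fresán, Sabbah and Yu computed the de Rham, Betti and period pairings for the symmetric powers of the Kloosterman connection, and deduced quadratic relations between Bessel moments. We give an elementary proof of all four parts of their theorem, for every $k$. The relations are the constant term of a reflection formula for Mellin transforms, which follows from Liouville's theorem just as Euler's formula for $\Gamma(s)\Gamma(1-s)$ does. The proof also gives the inverse de Rham matrix explicitly and identifies it with the matrix conjectured by Broadhurst and Roberts.

## 1. Introduction

Fix $k\ge1$, and put $n=\lfloor (k-1)/2\rfloor$ and $d=n+1$. Broadhurst and Roberts [BR] conjectured that the suitably normalised matrix $\mathsf F$ of the moments
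$$\int_0^\infty I_0(t)^iK_0(t)^{k-i}\,t^{2j-1}\,dt\qquad(1\le i,j\le n)$$
satisfies $\mathsf F\,\mathsf D^{\rm BR}\,\mathsf F^{\top}=\mathsf B^{\rm BR}$ for two explicit rational matrices. I know of two proofs of relations of this shape.

* Fresán, Sabbah and Yu [FSY1] proved Theorem 1 below. They use a general duality theory for irregular connections [FSY2], dimension formulas from [FSY3], formal solutions at the irregular point, and Hankel determinants of Bernoulli numbers. Chuang [C] extended the method to even powers of $t$.
* Zhou [Z] gave an analytic proof with a differently defined de Rham matrix. He deforms the moments off shell, studies Wronskians of Vanhove's operators, proves sum rules at the thresholds, and passes to a limit. He does not identify his matrix with the intersection pairing.

Neither proof identifies its de Rham matrix with $\mathsf D^{\rm BR}$. In [FSY1] the agreement is checked by computer for $k\le22$.

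**What is new.** Sections 3–6 give a new proof of Theorem 1, including the case $4\mid k$. Besides the definitions, it uses only the classical expansions of $I_0$ and $K_0$, Liouville's theorem, and basic facts about Bernoulli numbers. It needs no duality or comparison theorem, no dimension formula, no Hankel determinant evaluation and no off-shell deformation. The relations between the moments are proved in Sections 3 and 4 alone. As far as I know, Theorem 2 is also new. It proves the conjecture of [BR] in its original form and answers an integrality question from [FSY1, §5].

**Sources of ideas.** The recursion for the operator $L$ is from [BMW], and the resulting recurrence for moments is from [BS]. Mellin transforms are studied as generalised gamma functions in [BV]. Fixing a periodic function by its poles and growth is classical, and is used for Feynman integrals in [L]. For generic masses, Lee and Pomeransky [LP] found bilinear identities resembling Proposition 5, using differential equations in the masses. Steps 3 and 5 of Section 6 follow [FSY1] and are reproved here.

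## 2. Definitions and statements

Write $\varpi=2\pi\sqrt{-1}$, $z=t^2/4$ and $\theta=z\,d/dz$. Let $\operatorname{CT}$ denote the constant term of a series, and $[z^r]$ the coefficient of $z^r$. Put
$$I=I_0(t),\qquad Y=-2K_0(t),\qquad f_i=I^iY^{k-i}.$$
We use the following classical facts [W, §§3.71, 7.23].

**(B1)** $I$ and $Y$ solve $\theta^2y=zy$, and $I\theta Y-Y\theta I=1$. For some constant $z_0>0$, the functions $I-1$ and $Y-I\log(z/z_0)$ are entire in $z$ and vanish at $0$.

**(B2)** As $t\to\infty$, $K_0(t)\sim\sqrt{\pi/(2t)}\,e^{-t}$ for $|\arg t|<3\pi/2$, and $I_0(t)\sim e^t/\sqrt{2\pi t}$ for $|\arg t|<\pi/2$. The full asymptotic series can be differentiated termwise. The series for $2tI_0K_0$ lies in $1+t^{-2}\mathbb Q[[t^{-2}]]$.

We now recall the objects in the theorem, in the form and with the signs used in [FSY1].

**The connection.** The Kloosterman connection is the free module over $R=\mathbb C[z,z^{-1}]$ on $v_0,v_1$, with $\nabla v_0=v_1$ and $\nabla v_1=zv_0$. Here $\nabla$ is the derivative along $\theta$. It carries the flat alternating pairing with $\langle v_0,v_1\rangle=1$. Its $k$-th symmetric power $V$ has the basis $u_a=v_0^{k-a}v_1^a$ and the flat pairing determined by $\langle x_1\cdots x_k,y^k\rangle=\prod_r\langle x_r,y\rangle$. Thus
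$$\nabla u_a=(k-a)u_{a+1}+az\,u_{a-1},\qquad \langle u_a,u_b\rangle=(-1)^a\binom ka^{-1}\delta_{a+b,k}.\tag{1}$$
On $V$ put $\langle\ ,\ \rangle_{\rm top}=\varpi^k\langle\ ,\ \rangle$.

The sections $e_0=(\theta I)v_0-Iv_1$ and $e_1=\varpi^{-1}\big((\theta Y)v_0-Yv_1\big)$ are flat, and $\varpi\langle e_0,e_1\rangle=1$. The monodromy $T$ around $0$ fixes $e_0$ and sends $e_1$ to $e_1+e_0$. The flat sections $\varepsilon_i=e_0^ie_1^{k-i}$ of $V$ satisfy
$$\langle\varepsilon_i,\varepsilon_j\rangle_{\rm top}=(-1)^j\binom kj^{-1}\delta_{i+j,k},\qquad \langle\varepsilon_i,u_0\rangle_{\rm top}=\varpi^if_i.\tag{2}$$

**De Rham cohomology.** We have $H^1_{\rm dR}=V/\nabla V$, where $v$ stands for $v\,dz/z$. The class of $v$ lies in $H^1_{\rm dR,mid}$ if $\nabla\mu=v$ has formal solutions $\mu_0$ over $\mathbb C((z))$ and $\mu_\infty$ over $\mathbb C((1/z))$. The intersection pairing of middle classes is the sum of the residues at $0$ and $\infty$:
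$$S(v,v')=\operatorname{CT}\langle\mu_0,v'\rangle-\operatorname{CT}\langle\mu_\infty,v'\rangle .$$

**Homology.** Add to $\mathbb C^\times$ the circles of directions at $0$ and $\infty$, obtaining a closed annulus $X$. A rapid decay (resp. moderate) chain is a sum of terms $\sigma\otimes e$. Here $\sigma$ is a simplex in $X$, and $e$ is a flat section along $\sigma$ whose coordinates in the basis $(u_a)$ decay rapidly (resp. grow moderately) near $\sigma\cap\partial X$. Chains contained in $\partial X$ are ignored. The middle homology $H_1^{\rm mid}$ is the image of $H_1^{\rm rd}\to H_1^{\rm mod}$.

The period of $v$ on a rapid decay cycle is $\sum\int_\sigma\langle e,v\rangle_{\rm top}\,dz/z$. The intersection number of a rapid decay cycle with a transversal moderate cycle is the sum, over the crossings, of the index times $\langle e,e'\rangle_{\rm top}$. A counterclockwise circle crosses $[0,\infty]$ with index $-1$. The pairings on middle homology are obtained by lifting the first argument to a rapid decay class.

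For $1\le i\le n$ let $\beta_i=[0,\infty]\otimes\varepsilon_i$. This is the middle class of the cycle called $\alpha_i$ in [FSY1].

**The matrices.** Let $B_m$ be the Bernoulli numbers. For $1\le i,j\le n$ put
$$\mathsf P_{ij}=(-1)^{k-i}2^{k+1-2j}(\pi\sqrt{-1})^i\int_0^\infty I_0(t)^iK_0(t)^{k-i}t^{2j-1}\,dt,$$
$$\mathsf B_{ij}=(-1)^{k-i}\frac{(k-i)!\,(k-j)!}{k!}\,\frac{B_{k+1-i-j}}{(k+1-i-j)!}.$$

* If $4\nmid k$, put $\mathcal I=\mathcal J=\{1,\dots,n\}$ and $p_j=z^j$.
* If $4\mid k$, put $\mathcal I=\{2,\dots,n\}$, $\mathcal J=\{1,\dots,n\}\setminus\{k/4\}$ and $p_j=z^j-\gamma_jz^{k/4}$. Here $\Phi=\sum_j\gamma_jz^{-j}=z^{-k/4}+\cdots$ is the asymptotic series of $2^k(I_0K_0)^{k/2}$.

Define the matrix $\mathsf C$ by $p_j=\sum_{a=1}^n\mathsf C_{aj}z^a$ for $j\in\mathcal J$. It is the identity if $4\nmid k$.

**Theorem 1** (Fresán–Sabbah–Yu). *Let $k\geq 1$.*

1. *The classes $p_ju_0$, $j\in\mathcal J$, form a basis of $H^1_{\rm dR,mid}$. The matrix $\mathsf S$ of $S$ in this basis is rational, and $\mathsf S_{ij}=0$ for $i+j\le n$. For $i+j=n+1$,*
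$$\mathsf S_{ij}=(-2)^n\frac{n!}{k!!}\quad(k\text{ odd}),\qquad \mathsf S_{ij}=\frac{(-1)^{n+1}}{2^n(j-i)}\,\frac{(k-1)!!}{(n+1)!}\quad(k\text{ even}).$$
2. *The classes $\beta_i$, $i\in\mathcal I$, form a basis of $H_1^{\rm mid}$, with intersection matrix $\mathsf B^{\rm mid}=(\mathsf B_{ij})_{i,j\in\mathcal I}$.*
3. *The period matrix in these bases is $\mathsf P^{\rm mid}=\big((\mathsf{PC})_{ij}\big)_{i\in\mathcal I,\,j\in\mathcal J}$.*
4. $\mathsf P^{\rm mid}\,\mathsf S^{-1}\,(\mathsf P^{\rm mid})^\top=(-\varpi)^{k+1}\,\mathsf B^{\rm mid}$.

The proof is organised around one differential operator. Put
$$L_0=1,\qquad L_1=\theta,\qquad L_{a+1}=\theta L_a-a(k-a+1)\,zL_{a-1},\qquad L=L_{k+1}.\tag{3}$$
Define an integer matrix by
$$\mathsf D_{ab}=[z^a]\,L(z^{-b})\qquad(1\le a,b\le n),$$
and let $\mathsf D'$ be its submatrix indexed by $\mathcal J\times\mathcal J$.

**Theorem 2.** *Let $k\geq 1$.*

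1. *We have $k!\,\mathsf S^{-1}=(-1)^k\mathsf D'$. In particular, $k!\,\mathsf S^{-1}$ has integer entries.*
2. *We have $\mathsf D^{\rm BR}_{ab}=(-4)^{-a-b}\mathsf D_{ab}$, and the Broadhurst–Roberts conjecture holds as originally stated.*

## 3. The operator $L$

If $\theta^2y=zy$, induction gives $L_a(y^k)=k(k-1)\cdots(k-a+1)\,y^{k-a}(\theta y)^a$. Hence $L(y^k)=0$. Taking $y=\lambda I+Y$ and expanding in $\lambda$, we get
$$Lf_i=0\qquad(0\le i\le k).\tag{4}$$

**Lemma 3.** *For $h$ in $R$, $\mathbb C((z))$ or $\mathbb C((1/z))$, put*
$$\mu(h)=\sum_{a=0}^k(-1)^{k-a}\frac{k!}{a!}\,(L_ah)\,u_{k-a}.$$
*Then $\nabla\mu(h)=(Lh)\,u_0$ and $\langle\mu(h),u_0\rangle=k!\,h$. For $g,h$ in the same ring,*
$$\operatorname{CT}(h\,Lg)=(-1)^{k+1}\operatorname{CT}(g\,Lh).\tag{5}$$

*Proof.* By (1), for $a<k$ the coefficient of $u_{k-a}$ in $\nabla\mu(h)$ is
$$(-1)^{k-a}\frac{k!}{a!}\big(\theta L_a-a(k-a+1)zL_{a-1}-L_{a+1}\big)h=0 .$$
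For $a=k$ the term $L_{a+1}$ is absent, so the coefficient is $Lh$. The second formula follows from $\langle u_k,u_0\rangle=(-1)^k$. Together they give
$$\theta\langle\mu(h),\mu(g)\rangle=k!\,\big((-1)^kg\,Lh+h\,Lg\big),$$
and taking constant terms gives (5). ∎

Write $L=\sum_{r\ge0}z^r\ell_r(\theta)$. Then $Lz^s=\sum_r\ell_r(s)z^{s+r}$ and $\mathsf D_{ab}=\ell_{a+b}(-b)$.

**Lemma 4.** *We have $\ell_0(s)=s^{k+1}$ and $\ell_r=0$ for $r>d$. Moreover,*
$$\ell_r(-s-r)=(-1)^{k+1}\ell_r(s),\tag{6}$$
$$\ell_d(s)=(-1)^d(k!!)^2\cdot\begin{cases}1,&k\text{ odd},\\ s+k/4,&k\text{ even}.\end{cases}\tag{7}$$
*In particular, $\mathsf D^\top=(-1)^{k+1}\mathsf D$.*

*Proof.* Reducing (3) modulo $z$ gives $\ell_0$. Formula (5) with $h=z^s$ and $g=z^{-s-r}$ gives (6) for all integers $s$, hence identically.

Give $\theta$ weight $1$ and $z$ weight $2$. They commute modulo terms of lower weight. So $L$ has weight $k+1$, and its top part is computed by (3) with commuting variables. That recursion is the expansion of the tridiagonal determinant $\det(\theta-N)$, where $N$ is the connection matrix in (1). As $N$ is the action of $\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)$ on $\operatorname{Sym}^k$ as a derivation, its eigenvalues are $(k-2a)\sqrt z$. The top part of $L$ is therefore
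$$\prod_{a=0}^k\big(\theta-(k-2a)\sqrt z\big).$$
This gives $\ell_r=0$ for $r>d$, and the degree and leading coefficient of $\ell_d$. For even $k$, (6) forces $\ell_d(-d/2)=0$, and $d/2=k/4$. ∎

## 4. The reflection formula

For $1\le i\le n$ and $\operatorname{Re}s>0$ put
$$M_i(s)=\int_0^\infty f_i\,z^s\,\frac{dz}z,\qquad\text{so that}\qquad \mathsf P_{ij}=\varpi^iM_i(j).$$
The function $f_i$ and all its $\theta$-derivatives are $O(|\log z|^k)$ at $0$ and decay exponentially in $t$ at infinity. Integration by parts therefore shows that $M_i(s)$ decreases faster than any power of $|\operatorname{Im}s|$ in closed vertical strips of the right half-plane. It also turns (4), with the help of (6), into
$$\sum_{r\ge0}\ell_r(s)\,M_i(s+r)=0.\tag{8}$$
Since $\ell_0(s)=s^{k+1}$, this continues $M_i$ meromorphically to $\mathbb C$ and extends the rapid decrease to every vertical strip.

By (B1), $f_i=(\log(z/z_0))^{k-i}+O(z|\log z|^k)$ at $0$. Integrating the main term over $(0,z_0)$ gives
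$$M_i(s)=(-1)^{k-i}(k-i)!\;z_0^s\,s^{i-k-1}+(\text{a function holomorphic for }\operatorname{Re}s>-1).\tag{9}$$

**Proposition 5.** *Let $1\le i,j\le n$. Put $m=k+1-i-j\ge2$ and $A=(-1)^{k-i}(k-i)!\,(k-j)!$. Then*
$$\sum_{a,b\ge1}\ell_{a+b}(s-b)\,M_i(a+s)M_j(b-s)\;-\;s^{k+1}M_i(s)M_j(-s)=\sum_{\nu\in\mathbb Z}\frac{A}{(s+\nu)^m}.\tag{10}$$
*The constant term of this identity at $s=0$ is*
$$\sum_{a,b=1}^nM_i(a)\,\mathsf D_{ab}\,M_j(b)=A\,Z_m,\qquad\text{where } Z_m=\sum_{\nu\ne0}\nu^{-m}.\tag{11}$$

*Proof.* For $a,b\ge0$ put
$$w_{a,b}(s)=\ell_{a+b}(s-b)\,M_i(a+s)\,M_j(b-s).$$
Only finitely many of these are nonzero. The left side of (10) is $W=Q-w_{0,0}$, where $Q=\sum_{a,b\ge1}w_{a,b}$.

*$W$ is periodic.* The recurrence (8) for $M_i$ gives $\sum_{a\ge0}w_{a,0}=0$. By (6) we have $\ell_b(s-b)=(-1)^{k+1}\ell_b(-s)$, so the recurrence for $M_j$ at $-s$ gives $\sum_{b\ge0}w_{0,b}=0$. Hence
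$$W=\sum_{a,b\ge0}w_{a+1,b}=\sum_{a,b\ge0}w_{a,b+1}.$$
Since $w_{a,b+1}(s+1)=w_{a+1,b}(s)$, we get $W(s+1)=W(s)$.

*The poles of $W$.* In the strip $|\operatorname{Re}s|<1$, the function $Q$ is holomorphic and $w_{0,0}$ has a pole only at $0$. Multiply the expansions (9) of $M_i(s)$ and $M_j(-s)$. The factors $z_0^{\pm s}$ cancel in the product of the main terms. The other products become $O(s)$ after multiplication by $s^{k+1}$, because $i,j\ge1$. Thus
$$W(s)=A\,s^{-m}+Q(0)+O(s).$$

The difference of the two sides of (10) is therefore entire and periodic, and it tends to $0$ as $|\operatorname{Im}s|\to\infty$. By Liouville's theorem it is zero. Comparing constant terms gives $Q(0)=AZ_m$, which is (11). ∎

Euler's formula $Z_m=-\varpi^mB_m/m!$, valid for $m\geq 2$, turns (11) into
$$\mathsf P\,\mathsf D\,\mathsf P^\top=-k!\,\varpi^{k+1}\,\mathsf B.\tag{12}$$
These are the quadratic relations. For example, $k=3$ gives $\mathsf D=(9)$ and $\int_0^\infty I_0K_0^2\,t\,dt=\pi/\sqrt{27}$. It remains to identify $\mathsf D$, $\mathsf B$ and $\mathsf P$ with the three pairings.

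## 5. The de Rham pairing

By (1), $\nabla(hu_a)$ equals $(k-a)h\,u_{a+1}$ plus terms in $u_a$ and $u_{a-1}$. So every section is congruent, modulo the image of $\nabla$, to a multiple of $u_0$. Also, a section with no $u_k$-component whose derivative is a multiple of $u_0$ must be zero. By Lemma 3, the solutions of $\nabla\mu=pu_0$ are therefore exactly the $\mu(h)$ with $Lh=p$.

Writing $p$ for $pu_0$, we conclude that $H^1_{\rm dR}=R/LR$. The class of $p$ is middle if and only if $p=Lh_0$ and $p=Lh_\infty$ for some $h_0\in\mathbb C((z))$ and $h_\infty\in\mathbb C((1/z))$. In that case
$$S(p,p')=k!\,\big(\operatorname{CT}(h_0p')-\operatorname{CT}(h_\infty p')\big).\tag{13}$$

Now consider, for $r\in\mathbb Z$,
$$Lz^r=r^{k+1}z^r+\dots+\ell_d(r)\,z^{r+d}.$$
The first coefficient vanishes only for $r=0$. The last vanishes only if $4\mid k$ and $r=-k/4$, and then $r+d=k/4$.

**Step 1: the classes $1,z,\dots,z^n$ form a basis of $R/LR$.** Using the $Lz^r$, we can remove negative powers from the bottom up, and then powers $\ge d$ from the top down. So these classes span. If $h\in R$ contains a negative power, then so does $Lh$. If $h$ is a nonzero polynomial, then $\deg Lh\ge d$. So they are independent.

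**Step 2: the condition at $0$.** The operator $L$ is bijective on $z\mathbb C[[z]]$, sends $1$ into that space, and preserves the order of a pole. Hence a polynomial $p$ lies in $L\,\mathbb C((z))$ exactly when $p(0)=0$. We may then take $h_0\in z\mathbb C[[z]]$.

**Step 3: the condition at $\infty$.** Working from the top down, we can remove every term of a series in $\mathbb C((1/z))$ except a term in $z^{k/4}$. In particular, a series with no positive powers equals $Lh$ for some $h=O(z^{-d})$. If $4\nmid k$, then $L$ is surjective.

If $4\mid k$, every series is congruent to a multiple of $z^{k/4}$ modulo the image of $L$. By (4) and (B2) we have $L\Phi=0$. By (5), the functional $p\mapsto\operatorname{CT}(\Phi p)$ then vanishes on the image. It sends $z^j$ to $\gamma_j$, and $\gamma_{k/4}=1$, so its kernel is exactly the image.

Steps 1–3 show that the $p_j$, $j\in\mathcal J$, form a basis of $H^1_{\rm dR,mid}$.

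**Step 4: the dual basis.** For $1\le b\le n$, let $q_b=\sum_{a=1}^n\mathsf D_{ab}z^a$ be the part of $Lz^{-b}$ with positive exponents. Applying Step 3 to $Lz^{-b}-q_b$, we get
$$q_b=Lh_\infty\qquad\text{with}\qquad h_\infty=z^{-b}+O(z^{-d}).$$
By Step 2, $q_b=Lh_0$ with $h_0\in z\mathbb C[[z]]$. Thus $q_b$ is middle, and comparing coefficients gives
$$q_b=\sum_{a\in\mathcal J}\mathsf D_{ab}\,p_a.\tag{14}$$
Since $p_j$ involves only $z,\dots,z^{d-1}$, formula (13) gives
$$S(q_b,p_j)=-k!\,[z^b]\,p_j=-k!\,\delta_{bj}\qquad(b,j\in\mathcal J).$$
That is, $\mathsf D'^{\top}\mathsf S=-k!\cdot\mathrm{Id}$. Moreover, (14) says that each column of $\mathsf D$ is obtained by applying $\mathsf C$ to its $\mathcal J$-part. By the symmetry of $\mathsf D$, the same holds for the rows. Therefore
$$k!\,\mathsf S^{-1}=(-1)^k\,\mathsf D',\qquad \mathsf D=\mathsf C\,\mathsf D'\,\mathsf C^\top.\tag{15}$$

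The set $\mathcal J$ is stable under $j\mapsto d-j$, and $\mathsf D_{ab}=0$ for $a+b>d$. Inverting the anti-triangular matrix $\mathsf D'$, we find that $\mathsf S$ is rational, that $\mathsf S_{ij}=0$ for $i+j<d$, and that
$$\mathsf S_{ij}=-\frac{k!}{\ell_d(-j)}\qquad(i+j=d).$$
Insert (7) and $k!=k!!\,(k-1)!!$. For odd $k$ use $(k-1)!!=2^nn!$. For even $k$ use $k!!=2^dd!$ and $k/4-j=(i-j)/2$. This gives the stated values, and proves Theorem 1(1) and Theorem 2(1).

For example, $k=5$ gives $\mathsf D=\left(\begin{smallmatrix}26&-225\\-225&0\end{smallmatrix}\right)$ and $\mathsf S=\left(\begin{smallmatrix}0&8/15\\8/15&208/3375\end{smallmatrix}\right)$, as in [FSY1, §3].

## 6. The Betti and period pairings

Let $c_+=[1,\infty]$, and let $c_0$ be the counterclockwise unit circle starting at $1$. The chain $c_+\otimes e+c_0\otimes e'$ is a cycle exactly when $e=(T-1)e'$. All flat sections have moderate growth at $0$. So we can shrink the circle, and in moderate homology such a cycle equals $[0,\infty]\otimes e$.

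Write flat sections as $e_0^k\varphi(x)$, where $x=e_1/e_0$ and $\deg\varphi\le k$. Then $\varepsilon_i=e_0^kx^{k-i}$, and $T$ acts by $x\mapsto x+1$. The Bernoulli polynomials satisfy $B_r(x+1)-B_r(x)=rx^{r-1}$. Hence, for $1\le i\le n$,
$$\alpha_i=c_+\otimes\varepsilon_i+c_0\otimes e_0^k\,\frac{B_{k-i+1}(x)}{k-i+1}$$
is a cycle. It has rapid decay by (B2), and it lifts $\beta_i$.

**Step 1: intersection numbers.** Rotate $\alpha_i$ through a small positive angle. It then meets $\beta_j$ once, with index $-1$, just before the circle closes. At that point it carries the section $e_0^kB_{k-i+1}(x+1)/(k-i+1)$. By (2), only the coefficient of $x^j$ contributes. With $m=k+1-i-j$, we have
$$[x^j]\,B_{k-i+1}(x+1)=\binom{k-i+1}{j}B_m(1),\qquad B_m(1)=(-1)^mB_m.$$
So the intersection number is
$$-(-1)^j\binom kj^{-1}\binom{k-i+1}{j}\frac{(-1)^mB_m}{k-i+1}=\mathsf B_{ij}.$$

**Step 2: the classes $\beta_1,\dots,\beta_n$ span $H_1^{\rm mid}$.** Along any ray to $0$, and along the ray $\arg z=\pi$ to infinity, all flat sections grow moderately. For the latter ray, apply (B2) to the independent solutions $K_0(t)$ and $K_0(e^{-\varpi/2}t)$. The pairing of flat sections is constant and nondegenerate, so no nonzero flat section decays rapidly in these directions.

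In a direction $|\arg z|<\pi$ at infinity, $f_i$ is asymptotic to a nonzero multiple of $t^{-k/2}e^{(2i-k)t}$. By (2) and (B2), the rapidly decaying sections there are exactly the combinations of $\varepsilon_0,\dots,\varepsilon_n$. This space does not depend on the direction.

We can therefore slide all the ends of a rapid decay cycle into $c_+$. What remains is a compact chain in $\mathbb C^\times$ with boundary at $1$, which we retract onto $c_0$. The cycle becomes $c_+\otimes e+c_0\otimes e'$, with $e$ in the span of $\varepsilon_0,\dots,\varepsilon_n$. Since $e=(T-1)e'$ has degree less than $k$ in $x$, it does not involve $\varepsilon_0$. So the middle class of the cycle is a combination of $\beta_1,\dots,\beta_n$.

**Step 3: if $4\mid k$, then $\beta_1$ is redundant.** The sections $e_1$ and $e_1-e_0=T^{-1}e_1$ are built from $K_0(t)$ and $K_0(e^{-\varpi/2}t)$. By (B2), their exponential factors cancel on a neighbourhood of $0\le\arg z\le2\pi$. So $e=\big(e_1(e_1-e_0)\big)^{k/2}$ defines a moderate $2$-chain on $X$ cut along $[0,\infty]$. Its boundary is
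$$[0,\infty]\otimes(e-Te)=-2\sum_{i\text{ odd}}\binom{k/2}{i}\beta_i .$$
Here $i\le k/2-1=n$, so $\beta_1$ lies in the span of the others. Hence, for every $k$, the $\beta_i$ with $i\in\mathcal I$ span $H_1^{\rm mid}$.

**Step 4: independence.** By Step 1, it suffices to show that $\mathsf B^{\rm mid}$ is invertible. By Euler's formula, it equals $(Z_{k+1-i-j})_{i,j\in\mathcal I}$ up to invertible diagonal factors on both sides. This last matrix represents the form
$$(\varphi,\psi)=\sum_{\nu\ne0}\frac{\varphi(\nu)\psi(\nu)}{\nu^{k+1}}$$
on the real span of the monomials $x^i$, $i\in\mathcal I$. For odd $k$ the form is positive definite.

For even $k$, the set $\mathcal I$ is an interval of even length, which we split into pairs $\{i,i+1\}$. Write a nonzero $\varphi$ as $\varphi_1+x\varphi_2$, where $\varphi_1$ and $\varphi_2$ involve only the lower exponent of each pair. Put $\psi=\varphi_2+x\varphi_1$. Since $\varphi_1\varphi_2$ is an even function, its contribution cancels, and
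$$(\varphi,\psi)=\sum_{\nu\ne0}\frac{\varphi_1(\nu)^2+\varphi_2(\nu)^2}{\nu^k}>0.$$
So the form is nondegenerate. This proves Theorem 1(2).

**Step 5: periods.** Shrink the circle in $\alpha_i$ to radius $\rho\to0$. For $j\ge1$, it contributes $O(\rho|\log\rho|^k)$ to the period of $z^ju_0$. By (2), the contribution of the ray tends to $\varpi^iM_i(j)=\mathsf P_{ij}$. By linearity, this proves Theorem 1(3).

**Step 6: the relations.** By (15) and (12),
$$(\mathsf{PC})\,\mathsf S^{-1}\,(\mathsf{PC})^\top=\frac{(-1)^k}{k!}\,\mathsf P\,\mathsf D\,\mathsf P^\top=(-\varpi)^{k+1}\,\mathsf B.$$
Keeping the rows and columns in $\mathcal I$ gives Theorem 1(4). The proof of Theorem 1 is complete. ∎

## 7. The matrix of Broadhurst and Roberts

This section proves Theorem 2(2). It is not needed for Theorem 1.

We recall the definitions from [BR, §5], also given in [AB, §5], indexing rows by the power $i$ of $I_0$. With $m=k+1-i-j$,
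$$\mathsf F_{ia}=(-1)^{a-1}\pi^{i-(k+1)/2}\int_0^\infty I_0^iK_0^{k-i}t^{2a-1}dt,\qquad \mathsf B^{\rm BR}_{ij}=\frac{(-1)^{i+1}(k-i)!\,(k-j)!\,Z_m}{2^{k+1}(2\pi)^m}.$$
Let $J_0,J_1$ be the ordinary Bessel functions of $t$, and now write $x=t^2/4$. Put
$$E=\frac{32(1-J_0^2-tJ_0J_1)}{3t^4},\qquad \frac{J_0^2}{E}=\sum_{r\ge0}\lambda_r\frac{x^r}{r!},\qquad \frac{2J_0J_1}{tE}=\sum_{r\ge0}\kappa_r\frac{x^r}{r!},$$
so that $\lambda_0=\kappa_0=1$. For an integer $c$, put $\xi=k+2-2c$, $H_{-1}=0$, $H_0=1$ and
$$H_s=\xi H_{s-1}-\frac{3c}2(s-1)H_{s-2}-\sum_{r=1}^{s-1}\binom{s-1}r\big(\lambda_rH_{s-r}-\kappa_r\,\xi H_{s-r-1}\big).$$
Finally, put $\delta_s(c)=H_s/(4^ss!)$ and
$$\mathsf D^{\rm BR}_{ab}=\sum_{c=-b}^a\delta_{a-c}(-c)\,\delta_{b+c}(c)\,c^{k+1}.$$

**Solving the recursion.** Let $G=\sum_sH_sx^s/s!$. Write $J$ for $J_0$ as a function of $x$, and let primes denote $d/dx$. Then
$$2J_0J_1/t=-JJ',\qquad \tfrac32x^2E=1-J^2+2xJJ'.$$
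The recursion says that $(J^2/E)\,G'=\big(-\xi JJ'/E-\tfrac{3c}2x\big)G$, that is,
$$\frac{xG'}{G}=-(k+2)\frac{xJ'}{J}+c\,(1-J^{-2}).$$
Substitute $x=-z$ in these power series, so that $J$ becomes $I$. Define $q=z+O(z^2)$ by $dq/q=I^{-2}\,dz/z$. The equation integrates to $G=I^{-k-2}(z/q)^c$. Hence the expansion of $g_b=z^{-b}I^{-k}$ in powers of $q$ has, for $c\ge-b$, the coefficients
$$[q^c]\,g_b=\operatorname{res}_0\Big(g_b\,q^{-c}\frac{dq}q\Big)=[z^{b+c}]\,G=(-4)^{b+c}\,\delta_{b+c}(c).$$

**The operator $L$ in the coordinate $q$.** Let $\partial=q\,d/dq=I^2\theta$. By (B1), $\partial(Y/I)=1$. It follows that
$$L=I^{-k-2}\,\partial^{k+1}\,I^{-k},$$
because both sides are monic of order $k+1$ in $\theta$ and kill the $k+1$ independent functions $f_i=I^k(Y/I)^{k-i}$. This is a form of Bol's identity [Bo]. Therefore
$$\mathsf D_{ab}=\operatorname{res}_0\Big(g_a\,\partial^{k+1}(g_b)\,\frac{dq}q\Big)=\sum_{c=-b}^ac^{k+1}\,\big([q^{-c}]g_a\big)\big([q^c]g_b\big)=(-4)^{a+b}\,\mathsf D^{\rm BR}_{ab}.$$

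Finally, $\mathsf F_{ia}=(-4)^a(-2)^{i-k-1}\pi^{i-(k+1)/2}M_i(a)$. So (11) gives
$$(\mathsf F\,\mathsf D^{\rm BR}\,\mathsf F^\top)_{ij}=(-2)^{-k-1-m}\pi^{-m}A\,Z_m=\mathsf B^{\rm BR}_{ij},$$
where the last equality uses $Z_m=0$ for odd $m$. This proves Theorem 2(2). ∎
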